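# A short proof of Howe duality for the harmonic transvector algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Bie, Eelbode and Roels decomposed the polynomials that are harmonic in each of two vector variables under the joint action of $SO(m)$ and a transvector algebra. We prove their theorem in four short steps, using no relation of that algebra and no tensor product rule. The key point is that the creation operator is multiplication by a nonzero element of an integral domain. We also give short proofs of their formulas for the action and for the projection operator. For the latter, a telescoping sum and a $2\times2$ determinant replace the original hypergeometric transformations.

## 1. Statement, previous proofs, and what is new

Throughout, $m>4$ and $G=SO(m)$. Let $\mathcal P$ be the ring of complex polynomials in $x,u\in\mathbb R^m$. The subscript $p,q$ on a space denotes its part of bidegree $(p,q)$. Let $N_x,N_u$ be the Euler operators, and put
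$$
c=\langle x,u\rangle,\qquad A=\langle\partial_x,\partial_u\rangle,\qquad E=\langle x,\partial_u\rangle,\qquad F=\langle u,\partial_x\rangle ,
$$
$$
\mathcal D=\ker\Delta_x\cap\ker\Delta_u,\qquad \mathcal K=\mathcal D\cap\ker A,\qquad \mathcal H_{k,l}=\mathcal K_{k,l}\cap\ker E\quad(k\ge l\ge0).
$$
Thus $\mathcal D$ consists of the double harmonics and $\mathcal H_{k,l}$ of the simplicial harmonics.

We use the Fischer inner product. It is positive definite and $G$-invariant, distinct bidegrees are orthogonal, and multiplication by a coordinate is adjoint to the corresponding derivative. Hence, in each bidegree, $\mathcal D$ is the orthogonal complement of the ideal
$$
I=|x|^2\mathcal P+|u|^2\mathcal P .
$$
Let $\pi:\mathcal P\to\mathcal D$ be the projection with kernel $I$. This is the extremal projector $\pi_{\mathfrak s}$ of [DER], since that operator also fixes $\mathcal D$ and kills $I$.

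The transvector algebra $Z=Z(\mathfrak{sp}_4,\mathfrak{sl}_2\oplus\mathfrak{sl}_2)$ acts on $\mathcal D$ through the generators
$$
A,\qquad C=\pi c,\qquad S_x=\pi E,\qquad S_u=\pi F,
$$
with coefficients rational in $N_x,N_u$. As in [DER], we regard $Z$ as an algebra of operators on $\mathcal D$. We use only that it contains $A,C,S_x,S_u,N_x,N_u$ and commutes with $G$, so the choice of admissible denominators plays no role.

For $k\ge l\ge0$, let $\mathbb V[k,l]$ be the span of the linear maps
$$
C^iS_u^j:\mathcal H_{k,l}\longrightarrow\mathcal D\qquad(i\ge0,\ \ 0\le j\le k-l).\tag{1}
$$

**Theorem 1 (generalised Howe duality).**

*(a) The maps (1) are injective, and $\mathcal D$ is the orthogonal direct sum of their images, taken over all $k,l,i,j$.*

*(b) Each $\mathbb V[k,l]$ is a $Z$-module under composition. These modules are irreducible and pairwise inequivalent. Evaluation is an isomorphism of $Z\times G$-modules*
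$$
\bigoplus_{k\ge l\ge0}\mathbb V[k,l]\otimes\mathcal H_{k,l}\ \xrightarrow{\ \sim\ }\ \mathcal D .
$$

Evaluation at a fixed nonzero $h\in\mathcal H_{k,l}$ identifies $\mathbb V[k,l]$ with the module of [DER, Definition 4.1]. So Theorem 1 is the main theorem [DER, Theorem 4.1], including irreducibility and multiplicity one, together with the orthogonality theorem [DER, Theorem 6.2]. In bidegree $(p,q)$ with $p\ge q$, part (a) reads
$$
\mathcal D_{p,q}=\bigoplus_{i,j\ge0,\ i+j\le q}C^iS_u^j\,\mathcal H_{p-i+j,\;q-i-j}.\tag{2}
$$

### Previous proofs

The proof in [DER] derives six quadratic relations in $Z$ from the extremal projector. It then finds the action on $\mathbb V[k,l]$ by inductions and by solving a recurrence. To show that the summands exhaust $\mathcal D$, it quotes Klimyk's decomposition of the tensor product of two spaces of spherical harmonics. The projection formula (Theorem 3 below) is proved there using a sum of ${}_6F_5$ series, contiguous relations, and repeated applications of Whipple's ${}_4F_3$ transformation. I know of no other proof of that formula.

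One can also approach Theorem 1 through general theory. The relevant results are Howe duality for $(O(m),\mathfrak{sp}_4)$ [H, KV], separation of variables in several vector variables, and the irreducibility theorem for Mickelsson algebras [vdH]. Lávička [La] gives a short proof of separation of variables from an irreducibility criterion for generalised Verma modules. On this route the work lies in the quoted theorems.

### What is new

The statements in this paper are due to [DER]. The contribution is their proofs.

* Theorem 1 is proved in Section 2 without computing any relation or structure constant of $Z$. None of the general results above is used, and Klimyk's rule comes out as the consequence (2).
* The structure constants are obtained in Section 3 from one congruence modulo $I$ and the Casimir operator, with no recurrence.
* The projection formula is reduced in Section 4 to an elementary identity about two arbitrary finite sequences.

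Besides textbook algebra and representation theory, we use one classical fact, which [DER] also quotes:

> **(W)** The $G$-module $\mathcal H_{k,l}$ is irreducible, with highest weight $(k,l,0,\dots,0)$.

For completeness it is proved in the appendix.

Several ingredients are old. Identifying harmonics with functions on the null cone is classical, and congruence (6) below is a form of the interior derivative of Bargmann and Todorov [BT]. Products of two cones were used to study tensor products by Littelmann [Li]. Steps 1 and 3 below parallel the standard first steps in separation of variables, as in [La].

## 2. Proof of Theorem 1

**Step 1: $\mathcal D=\mathcal K\oplus C\mathcal D$.** The operator $A$ preserves $\mathcal D$. For $f,g\in\mathcal D$ we have $(Cf,g)=(cf,g)=(f,Ag)$. So $\mathcal K$ is the orthogonal complement of $C\mathcal D$ in $\mathcal D$, in each bidegree.

**Step 2: $C$ is injective.** Under the identification $\mathcal D\cong\mathcal P/I$, the operator $C$ is multiplication by $c$. We have $c\notin I$, since $I_{1,1}=0$. It therefore suffices to show that $\mathcal P/I$ is a domain.

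A product of two linear forms has rank at most two, so a sum of $m\ge3$ squares of variables is irreducible over every field of characteristic zero. Hence $B=\mathbb C[x]/(|x|^2)$ is a domain, and so is $B'[u]/(|u|^2)$, where $B'$ is the fraction field of $B$. The latter ring contains $B[u]/(|u|^2)=\mathcal P/I$, because $|u|^2$ is monic in $u_1$.

Steps 1 and 2 give $C^i\mathcal D=C^i\mathcal K\oplus C^{i+1}\mathcal D$ for all $i$. As $C$ raises the degree,
$$
\mathcal D=\bigoplus_{i\ge0}C^i\mathcal K .\tag{3}
$$

**Step 3: $\mathcal K$ is an $\mathfrak{sl}_2$-module.** The commutators
$$
[\Delta_x,E]=2A,\qquad [A,E]=\Delta_u,\qquad[\Delta_u,E]=0
$$
show that $E$ preserves $\mathcal K$. By symmetry, so does $F$. Thus $S_x=E$ and $S_u=F$ on $\mathcal K$.

The operators $E$, $F$ and $[E,F]=N_x-N_u$ form an $\mathfrak{sl}_2$-triple that preserves total degree. Its highest weight vectors in $\mathcal K$ of degree $k+l$ and weight $k-l$ are, by definition, the elements of $\mathcal H_{k,l}$. Finite-dimensional $\mathfrak{sl}_2$-theory gives
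$$
\mathcal K=\bigoplus_{k\ge l\ge0}\ \bigoplus_{j=0}^{k-l}F^j\mathcal H_{k,l}.\tag{4}
$$
It also gives that $F^j$ is injective on $\mathcal H_{k,l}$ for $j\le k-l$ and zero for larger $j$, and that
$$
EF^jh=j(k-l+1-j)F^{j-1}h\qquad(h\in\mathcal H_{k,l}).\tag{5}
$$

Together, (3) and (4) prove (a), apart from orthogonality. The summand $C^iS_u^j\mathcal H_{k,l}$ has bidegree $(k+i-j,\,l+i+j)$. So two distinct summands either have different bidegrees or, by (W), are inequivalent irreducible $G$-modules. In both cases they are orthogonal.

**Step 4: the action of $Z$.** By (a), (W) and Schur's lemma, the maps (1) form a basis of $\operatorname{Hom}_G(\mathcal H_{k,l},\mathcal D)$. This space is a $Z$-module, because $Z$ commutes with $G$. Evaluation is $Z\times G$-equivariant, and it is bijective by (a).

The basis elements (1) have distinct joint eigenvalues under $N_x,N_u$. A nonzero submodule of $\mathbb V[k,l]$ is therefore spanned by some of them. Choose one, $C^iS_u^j$, of least degree in $u$. Both $A$ and $S_x$ lower this degree, so both kill it. Step 1 then gives $i=0$, and (5) gives $j=0$. This element generates $\mathbb V[k,l]$, so the module is irreducible.

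Finally, $\mathbb V[k,l]$ determines $(k,l)$ as the joint eigenvalue of $(N_x,N_u)$ with least second entry. Hence the modules are pairwise inequivalent. ∎

The main theorem is now proved. The next two sections recover the explicit formulas that accompany it in [DER].

## 3. The action of the generators

For a bidegree $(p,q)$ we always write
$$
P=p+\tfrac m2-2,\qquad Q=q+\tfrac m2-2 .
$$
Both numbers are positive.

**Theorem 2** ([DER, Propositions 4.1, 4.2, 4.4]). *Let $h\in\mathcal H_{k,l}$ and $v_{i,j}=C^iS_u^jh$, with $v_{i,j}=0$ if an index is negative. Fix $i\ge0$ and $0\le j\le k-l$, and let $(p,q)=(k+i-j,\,l+i+j)$. Then*
$$
Cv_{i,j}=v_{i+1,j},\qquad S_uv_{i,j}=\frac{P-i}{P}\,v_{i,j+1},\qquad S_xv_{i,j}=\frac{j(P-Q+1+j)(Q-i)}{Q}\,v_{i,j-1},
$$
$$
Av_{i,j}=\frac{i(P+Q+1-i)(P+1+j)(Q-j)}{PQ}\,v_{i-1,j}.
$$

*Proof.* Write $\equiv$ for congruence modulo $I$. Congruent elements of $\mathcal D$ are equal.

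*The operators $S_u$ and $S_x$.* Let $f\in\mathcal P_{p,q}$, for any $(p,q)$. Write $f=\pi f+|x|^2f_1+|u|^2f_2$ with $f_1,f_2$ bihomogeneous. The Leibniz rule gives $\Delta_xf\equiv4Pf_1$ and $Ff\equiv F\pi f+2cf_1$. Therefore
$$
S_u\pi f\equiv Ff-\frac{c\,\Delta_xf}{2P}.\tag{6}
$$
Take $f=c^ig$ with $g=F^jh\in\mathcal K$. Then
$$
\pi f=C^ig,\qquad Ff\equiv c^iFg,\qquad c\,\Delta_xf\equiv2i\,c^iFg .
$$
So (6), and its counterpart with $x$ and $u$ exchanged, give
$$
S_uC^ig=\frac{P-i}{P}\,C^iFg,\qquad S_xC^ig=\frac{Q-i}{Q}\,C^iEg .
$$
By (5) and $k-l=P-Q+2j$, these are the stated formulas.

*The operator $A$.* Put $L^x_{rs}=x_r\partial_{x_s}-x_s\partial_{x_r}$, and define $L^u_{rs}$ likewise. Expanding the products gives
$$
-\sum_{r<s}(L^x_{rs})^2=N_x(N_x+m-2)-|x|^2\Delta_x,\qquad -\sum_{r<s}L^x_{rs}L^u_{rs}=FE-N_u-cA .
$$
Hence the Casimir operator $\Omega=-\sum_{r<s}(L^x_{rs}+L^u_{rs})^2$ of $G$ acts on $\mathcal D_{p,q}$ as
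$$
\Omega=\omega(p,q)+2(FE-cA),\qquad \omega(p,q)=p(p+m-2)+q(q+m-4).\tag{7}
$$
In particular $\Omega h=\omega(k,l)h$. Since $C$ and $S_u$ commute with $G$, the vector $v=v_{i,j}$ has the same eigenvalue.

Put
$$
X=i(P+Q+1-i),\qquad Y=j(P-Q+1+j),\qquad M=(P+1)Q,
$$
so that $M-X=(P+1-i)(Q-i)$ and $M-Y=(P+1+j)(Q-j)$. We have
$$
\omega(k,l)-\omega(p,q)=(P+1-i+j)^2+(Q-i-j)^2-(P+1)^2-Q^2=2(Y-X).
$$
So (7) gives $FEv=(Y-X)v+cAv$.

Now apply (6) to $f=Ev$, which has degree $p+1$ in $x$ and satisfies $\Delta_xf=2Av$. The result is
$$
S_uS_xv=(Y-X)v+\frac{P}{P+1}\,CAv .
$$
The formulas already proved give $S_uS_xv=Y(1-X/M)v$. Comparing the two expressions,
$$
CAv=\frac{X(M-Y)}{PQ}\,v .
$$
Cancelling the injective operator $C$ finishes the proof. ∎

**Remark.** Neither the direct sum decomposition in Theorem 1(a) nor Theorem 2 uses (W). The coefficients in Theorem 2 do not depend on $h$, so they show again that $\mathbb V[k,l]$ is stable under the generators of $Z$. Thus the isomorphism in Theorem 1(b) can be obtained without (W) altogether.

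## 4. The projection operator

Write $t^{\underline a}=t(t-1)\cdots(t-a+1)$ and $t^{\overline a}=t(t+1)\cdots(t+a-1)$.

**Theorem 3** ([DER, Theorem 4.2]). *For $p\ge q$, the orthogonal projection $\mathcal D_{p,q}\to\mathcal H_{p,q}$ is*
$$
\Pi=\sum_{a,b\ge0,\ a+b\le q}\beta_{a,b}\,C^aS_u^bA^aS_x^b,
$$
*where*
$$
\beta_{a,b}=\frac{(-1)^{a+b}}{a!\,b!}\cdot\frac{(P+1-a+b)\,(Q-1-b)^{\underline a}}{(P+1+b)\,(Q-1)^{\underline a}\,(P+Q)^{\underline a}\,(P-Q+2)^{\overline b}} .
$$

The sum in [DER] runs over all $a,b\ge0$, but $A^aS_x^b$ vanishes on $\mathcal D_{p,q}$ when $a+b>q$. All the cancellation in the formula comes from the following identity.

**Lemma.** *Let $\xi_0,\dots,\xi_i$ and $\eta_0,\dots,\eta_j$ be complex numbers, with $(i,j)\ne(0,0)$. Put*
$$
w(t)=(t-\xi_i)(t-\eta_j),\qquad w_0(t)=(t-\xi_0)(t-\eta_0).
$$
*Suppose that $w_0$ vanishes at no $\xi_s$ or $\eta_s$ with $s\ge1$, and define*
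$$
U_a=\prod_{s=1}^a\frac{w(\xi_{s-1})}{w_0(\xi_s)},\qquad V_b=\prod_{s=1}^b\frac{w(\eta_{s-1})}{w_0(\eta_s)} .
$$
*Then*
$$
\sum_{a=0}^i\sum_{b=0}^j(\xi_a-\eta_b)\,U_aV_b=0 .
$$

*Proof.* We have $U_aw(\xi_a)=U_{a+1}w_0(\xi_{a+1})$ for $a<i$, and $w(\xi_i)=w_0(\xi_0)=0$. So, with $\ell=w-w_0$, the sum $\sum_aU_a\ell(\xi_a)$ telescopes to zero. Likewise $\sum_bV_b\ell(\eta_b)=0$.

Since $w$ and $w_0$ are monic quadratics, $\ell(t)=\ell_1t+\ell_0$. Moreover $\ell\neq0$, because $\ell(\xi_i)\ne0$ if $i>0$ and $\ell(\eta_j)\neq0$ if $j>0$. Hence the matrix
$$
\begin{pmatrix}\sum_a\xi_aU_a&\sum_aU_a\\ \sum_b\eta_bV_b&\sum_bV_b\end{pmatrix}
$$
kills the nonzero vector $(\ell_1,\ell_0)^T$. Its determinant is the double sum in the statement. ∎

*Proof of Theorem 3.* Clearly $\Pi$ fixes $\mathcal H_{p,q}$. By the orthogonal decomposition (2), it remains to show that $\Pi$ kills each $v=v_{i,j}$ of bidegree $(p,q)$ with $0<i+j\le q$. By Theorem 2, only the terms with $a\le i$ and $b\le j$ contribute.

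We apply the lemma to
$$
\xi_s=\Big(\frac{P+Q+1}{2}-s\Big)^2,\qquad \eta_s=\Big(\frac{P-Q+1}{2}+s\Big)^2 .
$$
Factoring differences of squares gives
$$
\begin{aligned}
\xi_a-\eta_b&=(P+1-a+b)(Q-a-b),\\
w(\xi_s)&=(i-s)(P+Q+1-i-s)(P+1+j-s)(Q-j-s),\\
w(\eta_s)&=(j-s)(P-Q+1+j+s)(P+1-i+s)(Q-i-s).
\end{aligned}
$$
Setting $i=j=0$ in the last two lines gives the values of $w_0$, and hence
$$
\begin{aligned}
\prod_{s=1}^aw_0(\xi_s)&=(-1)^a\,a!\,(P+Q)^{\underline a}\,P^{\underline a}\,(Q-1)^{\underline a},\\
\prod_{s=1}^bw_0(\eta_s)&=(-1)^b\,b!\,(P-Q+2)^{\overline b}\,(P+2)^{\overline b}\,(Q-1)^{\underline b}.
\end{aligned}\tag{8}
$$
These are nonzero for $a,b\le q$, since $P\ge Q>q$. So the hypothesis of the lemma holds.

Now follow $v$ through $C^aS_u^bA^aS_x^b$. By Theorem 2, the individual steps are
$$
\begin{aligned}
S_x\,v_{i,j-s}&=\frac{(j-s)(P-Q+1+j+s)(Q-i-s)}{Q-s}\,v_{i,j-s-1}&&(0\le s<b),\\
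A\,v_{i-s,j-b}&=\frac{w(\xi_s)}{(P+b-s)(Q-b-s)}\,v_{i-s-1,j-b}&&(0\le s<a),\\
S_u\,v_{i-a,j-s-1}&=\frac{P+1-i+s}{P+1-a+s}\,v_{i-a,j-s}&&(0\le s<b).
\end{aligned}
$$
The first and third numerators multiply to $w(\eta_s)$. Therefore
$$
C^aS_u^bA^aS_x^b\,v=\frac{\prod_{s=0}^{a-1}w(\xi_s)\ \prod_{s=0}^{b-1}w(\eta_s)}{(P+b)^{\underline{a+b}}\ Q^{\underline{a+b}}}\;v .\tag{9}
$$

Regrouping consecutive factors gives
$$
\begin{aligned}
(P+1+b)\,(P+b)^{\underline{a+b}}&=(P+1)\,P^{\underline a}\,(P+2)^{\overline b},\\
(Q-a-b)\,Q^{\underline{a+b}}&=Q\,(Q-1)^{\underline b}\,(Q-1-b)^{\underline a}.
\end{aligned}
$$
With these identities and (8), the definition of $\beta_{a,b}$ becomes
$$
\frac{\beta_{a,b}}{(P+b)^{\underline{a+b}}\,Q^{\underline{a+b}}}=\frac{\xi_a-\eta_b}{(P+1)\,Q\ \prod_{s=1}^aw_0(\xi_s)\ \prod_{s=1}^bw_0(\eta_s)} .
$$
Combining this with (9) and the lemma, we obtain
$$
\Pi v=\frac1{(P+1)Q}\sum_{a=0}^i\sum_{b=0}^j(\xi_a-\eta_b)\,U_aV_b\;v=0 .\qquad∎
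$$

The other components are recovered as in [DER, Theorem 4.3]. Write $f\in\mathcal D_{p,q}$ as $\sum C^iS_u^jh_{i,j}$. The operator $A^iS_x^j$ lowers the two indices of every summand by $(i,j)$, and the projection $\Pi$ in the new bidegree keeps only the index $(0,0)$. Hence
$$
\Pi A^iS_x^jf=\alpha_{i,j}\,h_{i,j},
$$
where $\alpha_{i,j}$ is defined by $A^iS_x^jv_{i,j}=\alpha_{i,j}v_{0,0}$. It is a product of positive coefficients from Theorem 2, so we may divide by it.

## Appendix. Proof of the classical fact (W)

We use only identity (7), the Clebsch–Gordan rule for $\mathfrak{sl}_2$, and the standard fact that $\Omega$ acts by $\sum_r\mu_r(\mu_r+m-2r)$ on the irreducible $G$-module of highest weight $\mu$.

Take coordinates $z_{\pm r}=x_{2r-1}\pm\sqrt{-1}\,x_{2r}$ for $1\le r\le\lfloor m/2\rfloor$, together with $z_0=x_m$ if $m$ is odd. Let $y_r$ be the same coordinates for $u$. Then $E=\sum z_r\partial_{y_r}$ and $F=\sum y_r\partial_{z_r}$, summed over all indices.

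Consider the polynomials of degree $d_r$ in the pair $(z_r,y_r)$, for each $r$. With a suitable orientation of the maximal torus, they have $G$-weight $\mu_r=d_r-d_{-r}$. They form the $\mathfrak{sl}_2$-module $\bigotimes_rR_{d_r}$, where $R_d$ is irreducible of highest weight $d$. If $\sum d_r=k+l$ and this module contains $R_{k-l}$, the Clebsch–Gordan rule gives $k-l\ge d_1-(k+l-d_1)$, that is, $d_1\le k$. So every weight $\mu$ of $\mathcal H_{k,l}$ satisfies
$$
\mu_1\le k,\qquad\sum_r|\mu_r|\le k+l.\tag{10}
$$

In degree $k+l$, the weight $\lambda=(k,l,0,\dots,0)$ forces $d_1=k$, $d_2=l$, and all other $d_r=0$. Such polynomials lie in $\mathcal K$, because every term of $\Delta_x$, $\Delta_u$ and $A$ contains a derivative with index $\le0$. As $R_k\otimes R_l$ contains $R_{k-l}$ exactly once, $\lambda$ has multiplicity exactly one in $\mathcal H_{k,l}$.

Let $\mu$ be the highest weight of any irreducible constituent of $\mathcal H_{k,l}$. By (7),
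$$
k^2+l^2+2k+(m-4)(k+l)=\sum_r\mu_r(\mu_r+m-2r)\le\sum_r\mu_r^2+2\mu_1+(m-4)\sum_r|\mu_r| .
$$
By (10), the non-increasing sequence $(|\mu_r|)$ is weakly majorised by $\lambda$, so $\sum\mu_r^2\le k^2+l^2$ by convexity. Equality must therefore hold in this bound and in both bounds of (10). Thus
$$
\mu_1=k,\qquad\sum_{r\ge2}|\mu_r|=l,\qquad\sum_{r\ge2}\mu_r^2=l^2 .
$$
Since $\mu$ is dominant and $m>4$, this forces $\mu=\lambda$. As $\lambda$ has multiplicity one, there is exactly one constituent. ∎

## References

[BT] V. Bargmann and I. T. Todorov, *Spaces of analytic functions on a complex cone as carriers for the symmetric tensor representations of SO(n)*, J. Math. Phys. 18 (1977), 1141–1148.

[DER] H. De Bie, D. Eelbode and M. Roels, *The harmonic transvector algebra in two vector variables*, J. Algebra 473 (2017), 247–282; arXiv:1510.06566. Numbering follows the arXiv version.

[H] R. Howe, *Remarks on classical invariant theory*, Trans. Amer. Math. Soc. 313 (1989), 539–570.

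[KV] M. Kashiwara and M. Vergne, *On the Segal–Shale–Weil representations and harmonic polynomials*, Invent. Math. 44 (1978), 1–47.

[La] R. Lávička, *Separation of variables in the semistable range*, arXiv:1902.02555.

[Li] P. Littelmann, *On spherical double cones*, J. Algebra 166 (1994), 142–157.

[vdH] A. van den Hombergh, *A note on Mickelsson's step algebra*, Indag. Math. 37 (1975), 42–47.
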